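\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dom}{D}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Core}{\mathcal{D}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{\textbf{\Large Closed formulae for the metric of interacting
$\PT$-symmetric many-body systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find a closed formula for a bounded and boundedly invertible metric
of the one-dimensional gas with contact interaction between
$\PT$-symmetric walls. The number of particles and their statistics
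are arbitrary, and the interaction may be repulsive or attractive.
For bosons and for distinguishable particles we determine exactly when
the spectrum is real for every length of the box. We solve the same two
problems for the XXZ spin chain with imaginary boundary fields.
\end{abstract}

\section{Introduction}

A non-Hermitian Hamiltonian~$H$ describes a closed quantum system
when it has a \emph{metric}, that is, a bounded positive
operator~$\Theta$ such that
\begin{equation}\label{quasi}
  \Theta\Dom(H)\subset\Dom(H^*)
  \qquad\mbox{and}\qquad
  H^*\Theta\psi=\Theta H\psi
  \quad\mbox{for all }\psi\in\Dom(H).
\end{equation}
Scholtz, Geyer and Hahne~\cite{SGH} developed this framework for the
many-body problem, and it later became the basis of $\PT$-symmetric
quantum mechanics \cite{BB,BBJ,Mos}. The theory is equivalent to a
conventional one only if $\Theta^{-1}$ is bounded too. This is a real
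restriction: it fails for the imaginary cubic oscillator~\cite{SK}.

Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la and Znojil~\cite{KBZ} obtained a metric
in closed form for one free particle in an interval with imaginary
Robin boundary conditions. General complex Robin conditions were
subsequently treated in \cite{KS,KSZ}. Much less is known for several
degrees of freedom. There the eigenvalues are in general too dense
for perturbation theorems such as~\cite{MS}, which need spectral gaps.
For the complex Robin Laplacian, the general result of~\cite{BKL} gives
a Riesz basis in dimension one, but only an Abel basis in higher
dimensions. As far as we know, the existing closed formulae for a
boundedly invertible metric of a Schr\"odinger operator concern one
degree of freedom, separable problems, or operators produced from a
self-adjoint one by a prescribed similarity.

Here we solve the problem for an interacting system. We put $N$
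particles in the box of~\cite{KBZ} and let them interact as in the
models of Lieb and Liniger~\cite{LL} and Yang~\cite{Yang}:
\begin{equation}\label{model}
  H=-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)
  \qquad\mbox{in }(0,d)^N,
\end{equation}
\begin{equation}\label{bc}
  \partial_j\psi=\gamma\psi \ \mbox{ at } x_j=0,
  \qquad
  -\partial_j\psi=\bar\gamma\psi \ \mbox{ at } x_j=d,
  \qquad \gamma=\beta+i\alpha .
\end{equation}
The constants $c,\alpha,\beta$ are real. The problem is invariant under
the reflection $x_j\mapsto d-x_j$ of all coordinates combined with complex
conjugation. For $N=1$ it is the model of \cite[Sec.~6.3]{KBZ}, with the
signs of $\alpha$ and~$\beta$ reversed.

To cover all statistics at once, let $s_i$ be the transposition of
$x_i$ and~$x_{i+1}$, and fix a unitary representation $s_i\mapsto P_i$ of
the symmetric group~$S_N$ in a finite-dimensional space~$E$.
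Wave functions take values in~$E$ and satisfy $\psi(s_ix)=P_i\psi(x)$.
The trivial representation gives bosons. The space
$E=(\Com^r)^{\otimes N}$, with $-P_i$ exchanging two factors, gives
fermions with spin. The regular representation gives distinguishable
particles, that is, the operator~(\ref{model}) in all of $L^2((0,d)^N)$.
A wave function is determined by its restriction to a simplex, so our
Hilbert space is
$$
  \Hilbert:=L^2(\Sigma;E),\qquad \Sigma:=\{0<x_1<\dots<x_N<d\}.
$$
Unless stated otherwise, its elements are extended to~$\Real^N$ by zero.

The metric is built from two kinds of operators on functions
in~$\Real^N$. First, $K_j$ is the convolution in the variable~$x_j$ with
\begin{equation}\label{K}
  K(s):=\frac{i\alpha}{\beta}
  \begin{cases}
    -\gamma\,e^{-\gamma s} & \mbox{if } s>0,\\
    \phantom{-}\bar\gamma\,e^{\bar\gamma s} & \mbox{if } s<0.
  \end{cases}
\end{equation}
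Second, with $r_i:=e_i-e_{i+1}$, where $e_1,\dots,e_N$ is the standard basis,
\begin{equation}\label{T}
  (T_iu)(x):=P_i\,u(s_ix)-c\,(1+P_i)\int_0^\infty e^{-ct}\,u(s_ix+tr_i)\,dt .
\end{equation}
For each $w\in S_N$ we fix a reduced word $w=s_{i_\ell}\cdots s_{i_1}$ and
put $T_w:=T_{i_\ell}\cdots T_{i_1}$. Finally, let
$$
  \beta_*:=\max\big\{0,\,-\tfrac12(N-1)\,c\big\}.
$$

\begin{Theorem}\label{Thm.metric}
Let $\beta>\beta_*$. Then the formula
\begin{equation}\label{Theta}
  \Theta\psi:=\Big[(I+K_1)\cdots(I+K_N)\sum_{w\in S_N}T_w\psi\Big]\Big|_\Sigma\,,
\end{equation}
in which all integrals converge absolutely almost everywhere,
defines a self-adjoint operator in~$\Hilbert$ satisfying~(\ref{quasi}).
It is bounded above and below by positive constants independent of~$d$.
If $c\ge0$, then
\begin{equation}\label{bounds}
  \big(1+|\alpha|/|\gamma|\big)^{-N}\ \le\ \Theta\ \le\
  \big(1-|\alpha|/|\gamma|\big)^{-N}.
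\end{equation}
The operator $\Theta^{1/2}H\Theta^{-1/2}$ is self-adjoint, and
$H$ has a Riesz basis of eigenfunctions.
\end{Theorem}

No parameter is assumed to be small, and $\Theta=I$ when $\alpha=0$.
The ratio of the two bounds in~(\ref{bounds}) is optimal for long boxes
(Section~\ref{Sec.optimal}). The number~$\beta_*$ enters the proof
as the limit of convergence of the integrals in~(\ref{Theta}).
It is also the point where the $\PT$-symmetry breaks.

\begin{Theorem}\label{Thm.phase}
If $\beta\ge\beta_*$, the spectrum of~$H$ is real for every $d>0$.
If $\beta<\beta_*$, $\alpha\ne0$ and $E$ contains a non-zero
$S_N$-invariant vector, then $H$ has non-real eigenvalues for all
sufficiently large~$d$.
\end{Theorem}

In particular, the spectrum of the main model of~\cite{KBZ}, where
$\beta=0$, stays real for any number of particles and any repulsive
contact interaction.

The idea behind~(\ref{Theta}) is as follows. The operator $I+K_j$
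multiplies the Fourier transform by $f(k_j)$, where
\begin{equation}\label{f}
  f(k):=\frac{k^2+|\gamma|^2}{|\gamma+ik|^2}
  =1-\frac{i\alpha}{\beta}\,\frac{\gamma}{\gamma+ik}
    +\frac{i\alpha}{\beta}\,\frac{\bar\gamma}{\bar\gamma-ik}\,.
\end{equation}
When either wall reflects a wave of momentum~$k$, its intensity is
multiplied by $f(k)/f(-k)$. A collision of two particles conserves
probability and merely exchanges their momenta. One therefore expects
the probability weighted by $f(k_1)\cdots f(k_N)$ to be conserved.
We show that this is exactly true in a finite box, provided that the
$k_j$ are understood as the conserved momenta of the interacting gas
on the whole line.

Several ingredients are known. One-particle metrics with kernels of the
type~(\ref{K}) appear in~\cite{KSZ}. The operators~(\ref{T}) are Yang's
scattering matrices~\cite{Yang} written in position space, and they are
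close relatives of the integral-reflection operators of \cite{GS,EOS}.
The associated Plancherel theorem on the line goes back to
Gaudin~\cite{Gaudin1}; see also \cite{HO,TW}. We prove what we need of it.
Theorem~\ref{Thm.metric} uses neither the Bethe equations in the box nor
any hypothesis on the completeness of their solutions.

Our second model is the standard lattice counterpart of~(\ref{model}),
the XXZ chain with imaginary boundary fields. It acts in
$(\Com^2)^{\otimes L}$, $L\ge2$, as
$$
  H_L:=\frac12\sum_{j=1}^{L-1}
  \big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}
  +\Delta(\sigma^z_j\sigma^z_{j+1}-1)\big)
  +\frac{ig}{2}\,(\sigma^z_1-\sigma^z_L),
$$
with real $\Delta$ and~$g$. On the circle $\Delta^2+g^2=1$ it has a quantum
group symmetry \cite{ABBBQ,PS}. Korff and Weston~\cite{KW} constructed
metrics at certain points of this circle, in general after a reduction of
the state space, and the spectrum was proved to be real on the whole circle
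in~\cite{MRRS}. Korff~\cite{Korff} treated the free case $\Delta=0$.
The circle was identified as the line of the $\PT$ transition
in~\cite{WLSW}, by the Bethe ansatz and numerically. We know of no
earlier proof of reality in the whole disc, and of no formula for a
metric there.

We use the basis $|s\rangle$, $s\in\{0,1\}^L$, with
$\sigma^z_j|s\rangle=(2s_j-1)|s\rangle$, and write $|s|:=\sum_js_j$.
For $\Delta^2+g^2<1$ let $\Delta=\cos\eta$ and
\begin{equation}\label{ab}
  a_m:=\cos m\eta+ig\,\frac{\sin m\eta}{\sin\eta}\,,\qquad
  b_m:=\sqrt{1-\Delta^2-g^2}\ \frac{\sin m\eta}{\sin\eta}\,.
\end{equation}

\begin{Theorem}\label{Thm.chain}
If $\Delta^2+g^2<1$, a positive definite metric for~$H_L$ is given by
\begin{equation}\label{Theta.chain}
  \langle s'|\Theta_L|s\rangle:=\delta_{|s'|,|s|}
  \sum_{t\in\{0,1\}^L}\overline{\Omega_{ts'}}\,\Omega_{ts}\,,
  \qquad
  \Omega_{ts}:=\prod_{j:\,t_j=0}a_{m_j}\prod_{j:\,t_j=1}b_{m_j}\,,
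\end{equation}
where $m_j:=\sum_{i\le j}s_i-\sum_{i<j}t_i$.
The spectrum of~$H_L$ is real for every~$L$ if and only if
$g=0$ or $\Delta^2+g^2\le1$.
\end{Theorem}

Section~\ref{Sec.Hamiltonian} defines~$H$ and provides a core for it.
The non-real eigenvalues are found in Section~\ref{Sec.spectrum}.
Section~\ref{Sec.reflections} studies the operators~$T_w$ and contains
the geometric estimate which produces the threshold~$\beta_*$.
Theorems~\ref{Thm.metric} and~\ref{Thm.phase} are proved in
Section~\ref{Sec.metric}. Theorem~\ref{Thm.chain} is proved in
Section~\ref{Sec.chain}, which can be read independently.
Section~\ref{Sec.end} discusses the sharpness of the results.

\section{The Hamiltonian}\label{Sec.Hamiltonian}

We write $\langle\cdot,\cdot\rangle$ for the inner product of~$E$ and
$(\cdot,\cdot)$ for that of~$L^2$. Both are antilinear in the first
argument. On the domain
$$
  \Dom(h):=\big\{\psi\in W^{1,2}(\Sigma;E)\ \big|\
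  P_i\psi=\psi\mbox{ on the face }x_i=x_{i+1},\ 1\le i<N\big\}
$$
consider the form
$$
  h(\phi,\psi):=(\nabla\phi,\nabla\psi)
  +c\sum_{i=1}^{N-1}\int_{x_i=x_{i+1}}\!\!\langle\phi,\psi\rangle
  +\gamma\int_{x_1=0}\!\langle\phi,\psi\rangle
  +\bar\gamma\int_{x_N=d}\!\langle\phi,\psi\rangle .
$$
Each face carries the Lebesgue measure in its $N-1$ free coordinates.
For the purpose of analytic continuation we allow $c\in\Com$ in this section.

By the trace inequality, the boundary terms have relative bound zero with
respect to the first term. Hence $h$ is closed and sectorial, and it defines
an $m$-sectorial operator $H=H(c,\gamma)$ with compact resolvent
\cite[Thms.~VI.1.33, VI.2.1, VI.3.4]{Kato}. This is the meaning of
(\ref{model})--(\ref{bc}). We have $H(c,\gamma)^*=H(\bar c,\bar\gamma)$.
If the parameters stay in a bounded set and $\lambda>0$ is large, then
$(H+\lambda)^{-1}$ is holomorphic in~$c$ and norm continuous in~$\beta$
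\cite[Thm.~VII.4.2]{Kato}.

The operator $H(0,0)$ is the Neumann Laplacian of the cube, restricted
to functions with $u(s_ix)=P_iu(x)$. Its eigenfunctions are finite sums
of products of cosines. To compare $H$ with it, put
$$
  \omega(x):=\frac c2\sum_{i<j}|x_i-x_j|+\sum_jp(x_j),
$$
where $p$ is a quadratic polynomial with $p'(0)=\gamma+\frac c2(N-1)$ and
$p'(d)=-\bar\gamma-\frac c2(N-1)$. On the three kinds of faces of~$\Sigma$
we have $(\partial_{i+1}-\partial_i)\omega=c$, $\partial_1\omega=\gamma$
and $-\partial_N\omega=\bar\gamma$, respectively. The boundary terms of~$h$
therefore add up to
$-\int_\Sigma\mathrm{div}(\langle\phi,\psi\rangle\nabla\omega)$, and
$$
  h(e^{-\bar\omega}v,e^\omega u)=(\nabla v,\nabla u)
  -\big(v,\,2\nabla\omega\cdot\nabla u
  +(\nabla\omega\cdot\nabla\omega+\nabla^2\omega)u\big)
$$
for $u,v\in\Dom(h)$. Thus $e^{-\omega}He^{\omega}$ has the same domain as
$H(0,0)$ and differs from it by a first-order operator with bounded
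coefficients. Multiplying the span of the eigenfunctions of $H(0,0)$
by~$e^\omega$, we arrive at the following statement.

\begin{Proposition}\label{Prop.core}
The operator~$H$ has a core $\Core\subset C^\infty(\overline\Sigma;E)$.
Each $\psi\in\Core$ satisfies $\partial_1\psi=\gamma\psi$ at $x_1=0$ and
$-\partial_N\psi=\bar\gamma\psi$ at $x_N=d$. Its extension~$\tilde\psi$ to
the cube by the rule $\tilde\psi(s_ix)=P_i\tilde\psi(x)$ is Lipschitz.
\end{Proposition}

\section{The spectrum}\label{Sec.spectrum}

Below the threshold, a particle or a cluster of particles binds to a wall.
For real~$\gamma$ and $c<0$ this is the transition found by
Kardar~\cite{Kardar}. We show that for $\alpha\ne0$ it produces a non-real
eigenvalue. An invariant vector in~$E$ spans a copy of the bosonic problem,
so in this section $E=\Com$ and $P_i=1$.

We use the Bethe ansatz in a box~\cite{Gaudin2}. Let $\lambda\in\Com^N$ be
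such that the $2N$ numbers $\pm\lambda_j$ are distinct, and put
\begin{equation}\label{Bethe}
\begin{gathered}
  \psi_\lambda(x):=\sum_\mu C(\mu)\,e^{\mu\cdot x},\\
  C(\mu):=\prod_j\frac{\mu_j+\gamma}{\mu_j}
  \prod_{i<j}\frac{(\mu_j-\mu_i+c)(\mu_j+\mu_i+c)}{\mu_j^2-\mu_i^2}\,,
\end{gathered}
\end{equation}
where $\mu$ runs over the signed permutations of~$\lambda$.
The expression $(\mu_{i+1}-\mu_i-c)\,C(\mu)$ is odd under the exchange of
$\mu_i$ and~$\mu_{i+1}$, and $(\mu_1-\gamma)\,C(\mu)$ is odd in~$\mu_1$.
Hence $(\partial_{i+1}-\partial_i)\psi_\lambda=c\psi_\lambda$ at $x_i=x_{i+1}$
and $\partial_1\psi_\lambda=\gamma\psi_\lambda$ at $x_1=0$.
Pairing the terms which differ in the sign of~$\mu_N$, we see that the
condition at $x_N=d$ holds as soon as, for every~$j$,
\begin{multline}\label{BAE}
  (\lambda_j-\gamma)(\lambda_j-\bar\gamma)
  \prod_{l\ne j}(\lambda_j-\lambda_l-c)(\lambda_j+\lambda_l-c)\\
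  =e^{2\lambda_jd}\,(\lambda_j+\gamma)(\lambda_j+\bar\gamma)
  \prod_{l\ne j}(\lambda_j-\lambda_l+c)(\lambda_j+\lambda_l+c).
\end{multline}
If in addition $C(\lambda)\ne0$, then $-\sum_j\lambda_j^2$ is an eigenvalue
of~$H$.

\begin{Proposition}\label{Prop.broken}
If $\beta<\beta_*$ and $\alpha\ne0$, the bosonic operator~$H$ has a non-real
eigenvalue for all sufficiently large~$d$.
\end{Proposition}

\begin{proof}
Let $n:=N$ if $c<0$ and $n:=1$ if $c\ge0$. Define
$$
  \lambda^0_j:=\gamma+(j-1)c\quad(j\le n),\qquad
  \lambda^0_j:=ij\alpha\quad(j>n).
$$
The numbers $\pm\lambda_j^0$ are distinct and $C(\lambda^0)\ne0$. Moreover,
\begin{equation}\label{decay}
  \Re\sum_{l=j}^n\lambda_l^0\le(n-j+1)(\beta-\beta_*)<0
  \qquad(1\le j\le n),
\end{equation}
and the first inequality is an equality for $j=1$.
Near~$\lambda^0$ we use the coordinates $\eps_1:=\lambda_1-\gamma$,
$\eps_j:=\lambda_j-\lambda_{j-1}-c$ for $2\le j\le n$, and
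$\eps_j:=\lambda_j-\lambda_j^0$ for $j>n$.

For $j\le n$, the only factor on the left of~(\ref{BAE}) which vanishes
at~$\lambda^0$ is~$\eps_j$. For $j<n$ the right-hand side contains the
factor~$\eps_{j+1}$. So these equations read
$\eps_j=e^{2\lambda_jd}G_j\,\eps_{j+1}$ for $j<n$ and
$\eps_n=e^{2\lambda_nd}G_n$, where the $G_j$ are holomorphic near~$\lambda^0$
and independent of~$d$. For $j>n$ no factor vanishes at~$\lambda^0$, and the
equation reads $e^{2\lambda_jd}=e^{G_j}$ with $G_j$ of the same kind.
For these~$j$ choose $\vartheta_j\in[0,2\pi)$ with
$e^{2\lambda_j^0d+i\vartheta_j}=1$. It suffices to solve
$$
  \eps_j=\prod_{l=j}^ne^{2\lambda_ld}\,G_l\quad(j\le n),\qquad
  \eps_j=\frac{G_j+i\vartheta_j}{2d}\quad(j>n).
$$
By~(\ref{decay}), the right-hand sides tend to zero as $d\to\infty$,
uniformly on a small closed polydisc around $\eps=0$. For large~$d$,
Brouwer's theorem gives a solution, and it tends to~$\lambda^0$. The imaginary
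part of the eigenvalue tends to $-2\alpha n(\beta-\beta_*)\ne0$.
\end{proof}

\section{Special reflections}\label{Sec.reflections}

In this section the particles move on the whole line. Let
$\Lambda:=\{x_1<\dots<x_N\}$, and let $\chi$ be its characteristic function.

By~(\ref{T}), the operator~$T_i$ transports a function by the affine map
$y\mapsto s_iy+tr_i$ and integrates over $t\ge0$ against the matrix measure
$$
  M_i(dt):=P_i\,\delta_0(dt)-c\,(1+P_i)\,e^{-ct}\,dt .
$$
Composing along the reduced word of~$w$, we obtain
\begin{equation}\label{Tw}
  T_wu=\int_{[0,\infty)^\ell}M_w(dt)\ u\circ\Phi_{w,t}^{-1}\,.
\end{equation}
Here $M_w$ is the ordered product of the measures, and the isometry
$\Phi_{w,t}$ is the composition of the affine maps.

To describe $\Phi_{w,t}(y)$, attach the label~$a$ to the coordinate~$y_a$.
Each step exchanges two neighbouring labels. Since the word is reduced,
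they stand in the order $a<b$ before the exchange and are never exchanged
again. The step lowers the value carried by~$a$, and raises the value
carried by~$b$, by the same amount $t_{ab}\ge0$. At the end the label~$a$
carries the value $y_a+v_a$, where
\begin{equation}\label{v}
  v=\sum_{(a,b)}t_{ab}\,(e_b-e_a)
\end{equation}
and the sum runs over the exchanged pairs $a<b$.
We write $|\cdot|_1$ for the $\ell^1$ norm.

\begin{Lemma}\label{Lem.geometry}
Let $y\in\Lambda$ and $x=\Phi_{w,t}(y)$.
\begin{itemize}
\item[\emph{(i)}] $x_1\ge y_1$ and $x_N\le y_N$.
\item[\emph{(ii)}] If $\xi\in\Real^N$ and $x+\xi\in\Lambda$, then
$|t|_1\le\frac12(N-1)\,|\xi|_1$.
\item[\emph{(iii)}] If $w$ is not the identity, then $x\notin\Lambda$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The label which ends in the first place was the larger one in each of its
exchanges, so its value has not decreased. Likewise, the value of the label
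which ends in the last place has not increased.

(ii) Let $\xi'_a$ be the component of~$\xi$ at the final place of the
label~$a$, and put $\zeta:=v+\xi'$. If $a<b$ have been exchanged, then $b$
ends before~$a$, so $y_b+\zeta_b<y_a+\zeta_a$. As $y_a<y_b$, this gives
$\zeta_b<\zeta_a$. List the labels in order of non-increasing~$\zeta_a$, and
assign to them in this order the numbers
$\rho_a=-\frac{N-1}2,\,-\frac{N-3}2,\dots,\frac{N-1}2$.
These have sum zero, so $\rho\cdot\zeta\le0$ by Chebyshev's sum inequality.
Also $\rho_b-\rho_a\ge1$ for each exchanged pair. Hence, by~(\ref{v}),
$$
  |t|_1\le\rho\cdot v\le-\rho\cdot\xi'\le\tfrac12(N-1)\,|\xi|_1 .
$$

(iii) If $x\in\Lambda$, then (ii) with $\xi=0$ gives $t=0$. Thus $x=wy$,
and $w$ must be the identity.
\end{proof}

Suppose now that $c>0$. For $k\in\Real^N$ and $z\in E$, formula~(\ref{T}) gives
\begin{equation}\label{Y}
  T_i\big(e^{ik\cdot x}z\big)=e^{i(s_ik)\cdot x}\,Y_i(k_i-k_{i+1})\,z,
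  \qquad Y_i(\kappa):=\frac{\kappa P_i-ic}{\kappa+ic}\,.
\end{equation}
The matrices $Y_i(\kappa)$ are unitary, and $Y_i(-\kappa)Y_i(\kappa)=1$.
They commute for $|i-j|>1$ and satisfy Yang's relation~\cite{Yang}
$$
  Y_i(\kappa)\,Y_{i+1}(\kappa+\kappa')\,Y_i(\kappa')
  =Y_{i+1}(\kappa')\,Y_i(\kappa+\kappa')\,Y_{i+1}(\kappa),
$$
as one checks by expanding the numerators. Consequently $w\mapsto T_w$ is a
unitary representation of~$S_N$ in $L^2(\Real^N;E)$, and also in every Sobolev
space $W^{s,2}(\Real^N;E)$. If we put
$$
  \Ext:=\sum_{w\in S_N}T_w\,,
$$
then $\Ext/N!$ is the orthogonal projection onto the space~$\mathcal K$ of
$L^2$ functions invariant under all the~$T_i$.

\begin{Lemma}\label{Lem.wall}
Let $c>0$ and $T_iu=u$, where $u$ is square integrable, or smooth and bounded.
For $x^0$ in the hyperplane $x_i=x_{i+1}$ write $u(\tau):=u(x^0+\tau r_i)$.
Then, almost everywhere,
\begin{equation}\label{Volterra}
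  u(\tau)-P_i\,u(-\tau)=-c\int_{-\tau}^{\tau}u(\sigma)\,d\sigma .
\end{equation}
In the smooth case, $P_iu=u$ and
$(1+P_i)(\partial_{i+1}-\partial_i-c)u=0$ on the hyperplane.
\end{Lemma}

\begin{proof}
Let $U(\tau)$ be the left-hand side of~(\ref{Volterra}). The invariance means that
$$
  U(\tau)=-c\,(1+P_i)\int_{-\tau}^\infty e^{-c(\sigma+\tau)}u(\sigma)\,d\sigma .
$$
So $U$ is locally absolutely continuous and $P_iU=U$. Then
$U(-\tau)=-P_iU(\tau)=-U(\tau)$, whence $U(0)=0$. Differentiation gives
$$
  U'(\tau)=-cU(\tau)-c\,(1+P_i)u(-\tau)=-c\,\big(u(\tau)+u(-\tau)\big),
$$
which proves~(\ref{Volterra}). The last assertion follows by evaluating
(\ref{Volterra}) and its derivative at $\tau=0$.
\end{proof}

\begin{Lemma}\label{Lem.unitary}
For $c>0$, the map $J:=(N!)^{-1/2}\Ext$ is unitary from $L^2(\Lambda;E)$
onto~$\mathcal K$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lem.geometry}(iii) we have $J^*J=\chi\Ext\chi=\chi$, so $J$ is
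an isometry. A function $u\in\mathcal K$ orthogonal to its range vanishes
on~$\Lambda$. We must show that $u=0$.

Consider the norm $\|u\|_\lambda:=\|e^{-\lambda|x|^2}u\|$, which is invariant
under permutations. We have $|x^0+\tau r_i|^2=|x^0|^2+2\tau^2$, and
$e^{-2\lambda(\tau^2-\sigma^2)}\le e^{-2\lambda(|\tau|-|\sigma|)^2}$ for
$|\sigma|\le|\tau|$. By the Schur test, the integral operator
in~(\ref{Volterra}) has norm $O(\lambda^{-1/2})$ with respect to
$\|\cdot\|_\lambda$. Thus
$$
  \big\|\,|u\circ w|-|u|\,\big\|_\lambda\le C\lambda^{-1/2}\|u\|_\lambda
$$
for $w=s_i$, and then for every $w\in S_N$ by the triangle inequality.
Restrict this to~$\Lambda$, where $u=0$, and sum over~$w$. The result is
$\|u\|_\lambda\le C'\lambda^{-1/2}\|u\|_\lambda$, which forces $u=0$ when
$\lambda$ is large.
\end{proof}

We can now define functions of the conserved momenta. Fix $\beta>0$.
Call a function $q(k)=\int e^{-iks}\,\nu(ds)$ \emph{admissible} if the
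measure~$\nu$ satisfies $|\nu|\le C(\delta_0+e^{-\beta|s|}ds)$. Let $\Gamma(q)$
be the convolution with $\nu^{\otimes N}$, that is, the Fourier multiplier
$q(k_1)\cdots q(k_N)$. For $u\in L^2(\Lambda;E)$ and $x\in\Lambda$ put
\begin{equation}\label{F}
  (F_qu)(x):=\sum_w\iint\nu^{\otimes N}(d\xi)\,M_w(dt)\
  u\big(\Phi_{w,t}^{-1}(x-\xi)\big).
\end{equation}
This is the expanded form of $\chi\,\Gamma(q)\sum_wT_wu$.

\begin{Proposition}\label{Prop.calculus}
Let $\Pi:=\{c\in\Com\ |\ (N-1)\,\Re c>-2\beta\}$. For admissible~$q$, the
integrals~(\ref{F}) converge absolutely almost everywhere and define a
bounded operator in $L^2(\Lambda;E)$, holomorphic in $c\in\Pi$.
For real $c\in\Pi$,
\begin{equation}\label{calculus}
  F_1=I,\qquad F_q^*=F_{\bar q},\qquad F_{q_1q_2}=F_{q_1}F_{q_2},
\end{equation}
whenever the functions involved are admissible.
If $c\ge0$ and $q>0$, then $(\inf q)^N\le F_q\le(\sup q)^N$.
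\end{Proposition}

\begin{proof}
For fixed $\xi$ and~$t$, the map $u\mapsto u(\Phi_{w,t}^{-1}(\cdot-\xi))|_\Lambda$
is a contraction of $L^2(\Lambda;E)$. By Lemma~\ref{Lem.geometry}(ii), it
vanishes unless $|t|_1\le\frac12(N-1)|\xi|_1$. The variation of~$M_w$ on
this set of~$t$ is at most
$$
  C\,(1+|\xi|_1)^\ell\,
  \exp\big(\tfrac12(N-1)\max\{0,-\Re c\}\,|\xi|_1\big).
$$
This is integrable against $|\nu|^{\otimes N}$, locally uniformly in $c\in\Pi$.
Minkowski's inequality gives convergence and boundedness, and dominated
convergence gives holomorphy.

Let $c>0$. By~(\ref{Y}), $\Gamma(q)$ commutes with every~$T_i$, so it is
reduced by~$\mathcal K$. Since $F_q=J^*\Gamma(q)J$, Lemma~\ref{Lem.unitary}
gives~(\ref{calculus}) and the bounds. The bounds extend to $c=0$ by
continuity. Write the middle identity of~(\ref{calculus}) as
$F_q(\bar c)^*=F_{\bar q}(c)$. Then all three are identities between
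holomorphic functions of~$c$, so they hold throughout~$\Pi$.
\end{proof}

\section{The metric}\label{Sec.metric}

The operator~(\ref{Theta}) is the compression of~$F_f$ to the subspace
$\Hilbert\subset L^2(\Lambda;E)$. Its positivity will follow from
Proposition~\ref{Prop.calculus}. For the relation~(\ref{quasi}) we need two
lemmas on the effect of the walls. In both of them $c>0$.

Let $\psi\in\Core$. Denote by $\psi_0$ and~$\psi_d$ its restrictions to the faces
$x_1=0$ and $x_N=d$, extended by zero to~$\Real^{N-1}$. Define two elements
of $W^{-2,2}(\Real^N;E)$ by
$$
  \Bd_0\psi:=(\gamma+\partial_1)\big(\delta(x_1)\,\psi_0\big),\qquad
  \Bd_d\psi:=(\bar\gamma-\partial_N)\big(\delta(x_N-d)\,\psi_d\big).
$$

\begin{Lemma}\label{Lem.Green}
For $\psi\in\Core$ we have, as distributions in~$\Real^N$,
$$
  \Ext H\psi=-\nabla^2\Ext\psi+\Ext(\Bd_0\psi+\Bd_d\psi).
$$
\end{Lemma}

\begin{proof}
Fix $k\in\Real^N$ and $z\in E$, and let $u:=\Ext(e^{ik\cdot x}z)$.
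By~(\ref{Y}), $u$ is a finite sum of plane waves with $-\nabla^2u=|k|^2u$.
It is invariant under all the~$T_i$, so it satisfies the conditions of
Lemma~\ref{Lem.wall} on the hyperplanes $x_i=x_{i+1}$. In particular
$u|_\Sigma\in\Dom(h)$. We integrate by parts in $(u,H\psi)=h(u,\psi)$.
The terms on the faces $x_i=x_{i+1}$ vanish, because
$\psi=\frac12(1+P_i)\psi$ there. What remains is
$$
  (u,H\psi)=|k|^2(u,\psi)
  +\int_{x_1=0}\!\langle(\bar\gamma-\partial_1)u,\psi\rangle
  +\int_{x_N=d}\!\langle(\gamma+\partial_N)u,\psi\rangle .
$$
This says that the compactly supported distribution
$S:=H\psi+\nabla^2\psi-\Bd_0\psi-\Bd_d\psi$ satisfies $(u,S)=0$.
By~(\ref{Y}) and the unitarity of the~$Y_i$, we have
$(u,S)=\langle z,\widehat{\Ext S}(k)\rangle$. As $k$ and~$z$ are arbitrary,
$\Ext S=0$.
\end{proof}

Write $x=(x_1,x')$, and let $\Ext'$ be the sum of the~$T_w$ over the subgroup
generated by $s_2,\dots,s_{N-1}$. It acts in the variables~$x'$ only, and it is
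bounded and self-adjoint in $L^2(\Real^{N-1};E)$. The next lemma says that
$\Ext\psi$ inherits the boundary condition from~$\psi$.

\begin{Lemma}\label{Lem.Taylor}
For $\psi\in\Core$, the function $\Ext\psi$ vanishes for $x_1<0$, and
$$
  \big\|(\Ext\psi)(\eps,\cdot)-(1+\gamma\eps)\,\Ext'\psi_0\big\|_{L^2(\Real^{N-1})}
  =O(\eps^{3/2})\qquad\mbox{as }\eps\downarrow0 .
$$
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{Lem.geometry}(i).
The permutations $w_j:=s_1\cdots s_{j-1}$, $1\le j\le N$, represent the cosets
of the subgroup, so $\Ext=\Ext'\sum_jT_{w_j}$. It is therefore enough to prove that
\begin{equation}\label{cosets}
  \sum_{j=1}^N(T_{w_j}\psi)(\eps,\cdot)=(1+\gamma\eps)\,\psi_0+O(\eps^{3/2})
  \qquad\mbox{in }L^2(\Real^{N-1};E).
\end{equation}
We use~(\ref{Tw}), in which
$$
  \Phi_{w_j,t}(y)=\big(y_j+|t|_1,\ y_1-t_{1j},\dots,y_{j-1}-t_{j-1,j},\
  y_{j+1},\dots,y_N\big).
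$$
Suppose that $j\ge2$, $y\in\Sigma$ and $\Phi_{w_j,t}(y)=(\eps,x')$. Then
$|t|_1\le\eps$, and $x'$ lies in $[-\eps,\eps]\times[-\eps,d]^{N-2}$, a set of
measure $O(\eps)$. The variation of~$M_{w_j}$ on $\{0<|t|_1\le\eps\}$ is
$O(\eps)$, and $\psi$ is bounded. So the values $t\ne0$ contribute
$O(\eps^{3/2})$ to~(\ref{cosets}).

The atoms at $t=0$, together with the term $j=1$, add up to
$\tilde\psi(\eps,x')$ for $0<x_2<\dots<x_N<d$, and to zero elsewhere.
By Proposition~\ref{Prop.core}, the difference
$\tilde\psi(\eps,x')-(1+\gamma\eps)\psi_0(x')$ is $O(\eps^2)$ where $x_2>\eps$
and $O(\eps)$ where $0<x_2<\eps$. Its norm is $O(\eps^{3/2})$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.metric}]
The hypothesis $\beta>\beta_*$ means that $\beta>0$ and $c\in\Pi$.

\emph{Bounds.}
We have $f=\bar\theta\theta$ with $\theta(k):=(|\gamma|+ik)/(\gamma+ik)$.
Since $|\gamma|\ge\beta$, the functions $f$, $\theta$, $\bar\theta$ and $1/\theta$
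are all admissible. Proposition~\ref{Prop.calculus} gives
$F_f=F_\theta^*F_\theta$ and $F_{1/\theta}F_\theta=I$. Hence
$$
  \|F_{1/\theta}\|^{-2}\le F_f\le\|F_\theta\|^2 .
$$
These constants do not involve~$d$, and the inequalities pass to the
compression~$\Theta$. Since $1/f(k)=1+2\alpha k/(k^2+|\gamma|^2)$, the last
statement of Proposition~\ref{Prop.calculus} gives~(\ref{bounds}).

\emph{The relation~(\ref{quasi}) for $c>0$.}
For $R>0$ put
$$
  f_R(k):=f(k)\,\frac{R^2}{k^2+R^2}\,,\qquad \Gamma_R:=\Gamma(f_R).
$$
The operator~$\Gamma_R$ maps $L^2$ into~$W^{2,2}$, commutes with~$\Ext$, and tends
strongly to $\Gamma(f)$ as $R\to\infty$. For $\phi,\psi\in\Core$,
Lemma~\ref{Lem.Green} yields
\begin{equation}\label{three}
  (H\phi,\Gamma_R\Ext\psi)=(\phi,-\nabla^2\Gamma_R\Ext\psi)
  +(\Bd_0\phi,\Gamma_R\Ext\psi)+(\Bd_d\phi,\Gamma_R\Ext\psi).
\end{equation}
The left-hand side tends to $(H\phi,\Theta\psi)$. The first term on the right
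is a Hermitian form in $\phi,\psi$. We claim that the other two are Hermitian
up to errors which tend to zero.

The second term is the inner product of~$\psi\mapsto
(\bar\gamma-\partial_1)\Gamma_R\Ext\psi|_{x_1=0}$ with~$\phi_0$.
In the variable~$x_1$, the operator $(\bar\gamma-\partial_1)\Gamma_R$ has the symbol
$$
  (\bar\gamma-ik)\,f_R(k)
  =\frac{R^2\,(k^2+|\gamma|^2)}{(\gamma+ik)(R+ik)(R-ik)}\,.
$$
The pole of~$f$ in the lower half-plane has cancelled, and only the pole
$ik=R$ is left there. So, for $s<0$, the convolution kernel of this symbol equals
$$
  \frac{R\,(|\gamma|^2-R^2)}{2\,(R+\gamma)}\ e^{Rs}.
$$
Only these values of~$s$ matter, because $\Ext\psi$ vanishes for $x_1<0$.
Let $\Gamma_R'$ be the multiplier $f_R(k_2)\cdots f_R(k_N)$, which is bounded
uniformly in~$R$. By Lemma~\ref{Lem.Taylor},
\begin{align*}
  (\Bd_0\phi,\Gamma_R\Ext\psi)
  &=\frac{R\,(|\gamma|^2-R^2)}{2\,(R+\gamma)}
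  \int_0^\infty e^{-R\eps}\,\big(\phi_0,\Gamma_R'(\Ext\psi)(\eps,\cdot)\big)\,d\eps\\
  &=\frac{R\,(|\gamma|^2-R^2)}{2\,(R+\gamma)}
  \left[\frac{R+\gamma}{R^2}\,(\phi_0,\Gamma_R'\Ext'\psi_0)+O(R^{-5/2})\right]\\
  &=\frac{|\gamma|^2-R^2}{2R}\,(\phi_0,\Gamma_R'\Ext'\psi_0)+O(R^{-1/2}).
\end{align*}
(The part of the integral away from $\eps=0$ is exponentially small, since
$\Ext\psi\in L^2$.) The coefficient in the last line is real, and
$\Gamma_R'$ and~$\Ext'$ are commuting self-adjoint operators. This proves the
claim for~$\Bd_0$.

The substitution $x\mapsto(d-x_N,\dots,d-x_1)$ exchanges the two walls.
It turns~$T_i$ into the operator~$T_{N-i}$ built from the representation
$s_{N-i}\mapsto P_i$. It turns $f(k)$ into $f(-k)$, which is the
function~(\ref{f}) for~$\bar\gamma$. So the claim for~$\Bd_d$ follows from the
one for~$\Bd_0$.

Letting $R\to\infty$ in~(\ref{three}), we conclude that
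$(H\phi,\Theta\psi)=(\phi,\Theta H\psi)$ for $\phi,\psi\in\Core$.
As $\Core$ is a core, this holds on $\Dom(H)$, and (\ref{quasi}) follows.

\emph{The remaining values of~$c$.}
Take a bounded connected open subset of~$\Pi$ which contains the given~$c$
and a positive interval, and take $\lambda>0$ large. Both sides of
$$
  \Theta\,\big(H(c,\gamma)+\lambda\big)^{-1}
  =\big(H(c,\bar\gamma)+\lambda\big)^{-1}\,\Theta
$$
are holomorphic in this set, and they agree for $c>0$. They therefore agree
everywhere in it. For real~$c$ this identity is equivalent to~(\ref{quasi}).

Finally, $\Theta^{1/2}H\Theta^{-1/2}$ is symmetric by~(\ref{quasi}), and its
resolvent at~$-\lambda$ exists and is compact. So it is self-adjoint and has an
orthonormal basis of eigenfunctions. The operator $\Theta^{-1/2}$ maps this basis to a
Riesz basis of eigenfunctions of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.phase}]
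For $\beta>\beta_*$ the spectrum is real by Theorem~\ref{Thm.metric}.
A non-real eigenvalue at $\beta=\beta_*$ would persist for slightly larger~$\beta$,
because the resolvent is compact and norm continuous in~$\beta$. So there is none.
The second statement is Proposition~\ref{Prop.broken}.
\end{proof}

\section{The spin chain}\label{Sec.chain}

In the gas, the metric is the Gram operator of $F_\theta|_\Hilbert$, which moves
some of the particles out of the box. On the lattice we look for a map with the
same property in the form of a matrix product. An auxiliary space counts the
particles in transit. The telescoping identity below is of the type introduced by
Sutherland~\cite{Suth}. Prosen~\cite{Prosen} used such identities, with an
infinite-dimensional auxiliary space, to factorize steady states of open
XXZ chains.

Assume $\Delta^2+g^2<1$. Both sequences~(\ref{ab}) satisfy
$x_{m+1}+x_{m-1}=2\Delta x_m$. For such a sequence we put
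\begin{equation}\label{dot}
  \dot x_m:=x_{m+1}-\Delta x_m=\Delta x_m-x_{m-1}.
\end{equation}
The addition formulae give $|a_m|^2+b_m^2=1$ and
$\bar a_ma_{m+1}+b_mb_{m+1}=\Delta+ig$. Hence
\begin{equation}\label{Wronskian}
  \bar a_m\dot a_m+b_m\dot b_m=ig .
\end{equation}
Let the auxiliary space have the orthonormal basis $|m\rangle$, $m\ge0$.
On its tensor product with~$\Com^2$ define
$$
  \Lax:=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
  \Mx:=\begin{pmatrix}A'&0\\0&D'\end{pmatrix},
$$
where rows and columns are indexed by $0,1$ and
\begin{align*}
  A|m\rangle&=a_m|m\rangle, & B|m\rangle&=a_{m+1}|m+1\rangle,
  & A'|m\rangle&=\dot a_m|m\rangle,\\
  D|m\rangle&=b_{m+1}|m\rangle, & C|m\rangle&=b_m|m-1\rangle,
  & D'|m\rangle&=-\dot b_{m+1}|m\rangle .
\end{align*}
Note that $b_0=0$. A subscript~$j$ indicates the site on which the factor~$\Com^2$
acts. With $n:=(1+\sigma^z)/2$ we have
$$
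  H_L=H^0+ig\,(n_1-n_L),\qquad H^0=\sum_{j=1}^{L-1}h_{j,j+1}.
$$
Here $h_{12}$ annihilates $|00\rangle$ and $|11\rangle$, while
$h_{12}|10\rangle=|01\rangle-\Delta|10\rangle$ and
$h_{12}|01\rangle=|10\rangle-\Delta|01\rangle$.

\begin{Lemma}\label{Lem.Lax}
The following hold.
\begin{itemize}
\item[\emph{(i)}] $[h_{12},\Lax_2\Lax_1]=\Mx_2\Lax_1-\Lax_2\Mx_1$.
\item[\emph{(ii)}] $\Mx+ig\,\Lax n=(ig-\Delta n)\,\Lax$ on
$\Com^2\otimes|0\rangle$.
\item[\emph{(iii)}] With $\mathcal R:=ig\,\Lax(1-n)-\Mx$, the operator
$\Lax^*\mathcal R$ is Hermitian.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Compare the sixteen entries. Apart from trivial identities and commutators
of diagonal operators, they read
\begin{align*}
  A'B&=\Delta AB-BA, & BA'&=AB-\Delta BA,\\
  A'C&=CA-\Delta AC, & CA'&=\Delta CA-AC,\\
  D'B&=BD-\Delta DB, & BD'&=\Delta BD-DB,\\
  D'C&=\Delta DC-CD, & CD'&=DC-\Delta CD,
\end{align*}
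and $CB-BC=A'D-AD'$. Applied to~$|m\rangle$, each of the first eight is an
instance of~(\ref{dot}). The last one becomes
$a_{m+1}b_{m+1}-a_mb_m=\dot a_mb_{m+1}+a_m\dot b_{m+1}$, which also follows
from~(\ref{dot}).

(ii) This follows from $a_0=1$, $\dot a_0=ig$ and $\dot b_1=\Delta b_1$.

(iii) The operator~$\mathcal R$ annihilates $|0\rangle\otimes|0\rangle$.
For $m\ge1$, all the operators leave invariant the plane spanned by
$|0\rangle\otimes|m\rangle$ and $|1\rangle\otimes|m-1\rangle$. In this plane
$$
  \Lax=\begin{pmatrix}a_m&a_m\\b_m&b_m\end{pmatrix},\quad
  \Mx=\begin{pmatrix}\dot a_m&0\\0&-\dot b_m\end{pmatrix},\quad
  \Lax^*\mathcal R=
  \begin{pmatrix}ig-\bar a_m\dot a_m&b_m\dot b_m\\
  ig-\bar a_m\dot a_m&b_m\dot b_m\end{pmatrix}.
$$
By~(\ref{Wronskian}), all four entries of the last matrix equal the real
number $b_m\dot b_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.chain}]
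Let $\Delta^2+g^2<1$. Put $V'\psi:=\Lax_{L-1}\cdots\Lax_1(\psi\otimes|0\rangle)$
and $V:=\Lax_LV'$. By the definition of~$\Lax$,
$$
  V|s\rangle=\sum_t\Omega_{ts}\ |t\rangle\otimes\big||s|-|t|\big\rangle ,
$$
so $\Theta_L=V^*V$. Because $b_0=0$, the entry $\Omega_{ts}$ vanishes unless
$\sum_{i\le j}t_i\le\sum_{i\le j}s_i$ for every~$j$. Thus $\Omega$ is triangular
in the lexicographic order, with diagonal entries $b_1^{|s|}\ne0$.
Hence $V$ is injective and $\Theta_L$ is positive definite.

Summing Lemma~\ref{Lem.Lax}(i) along the chain, we get
$$
  VH^0\psi=H^0V\psi-\Mx_LV'\psi+\Lax_L\cdots\Lax_2\Mx_1(\psi\otimes|0\rangle).
$$
Adding the boundary fields and using Lemma~\ref{Lem.Lax}(ii) gives
$VH_L=(H^0-\Delta n_1)V+\mathcal R_LV'$. Therefore
$$
  \Theta_LH_L=V^*(H^0-\Delta n_1)V+(V')^*(\Lax^*\mathcal R)_LV' .
$$
By Lemma~\ref{Lem.Lax}(iii) this is Hermitian, which means that
$\Theta_LH_L=H_L^*\Theta_L$.

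It follows that the spectrum is real in the open disc, and by continuity in the
closed disc. It is obviously real if $g=0$. Suppose finally that $g\ne0$ and
that $u:=\Delta+ig$ has modulus greater than one. In the sector $|s|=1$, the
eigenvalue equation for $H_L+2\Delta$ reads
$$
  \psi_{j-1}+\psi_{j+1}=(z+z^{-1})\psi_j\quad(1\le j\le L),\qquad
  \psi_0=u\psi_1,\quad\psi_{L+1}=\bar u\psi_L .
$$
For $0<|z|<1$ it has the non-zero solution
$\psi_j=(1-u/z)z^j-(1-uz)z^{-j}$, provided that
$$
  z^{2L}(z-u)(z-\bar u)=(1-uz)(1-\bar uz).
$$
By Hurwitz's theorem, this equation has a root tending to $1/u$ as $L\to\infty$.
The eigenvalue tends to $u+1/u$, whose imaginary part is $g\,(1-|u|^{-2})\ne0$.
\end{proof}

\section{Concluding remarks}\label{Sec.end}

\subsection{Optimality of the metric}\label{Sec.optimal}

A metric is never unique. For the repulsive gas, (\ref{bounds}) shows that ours
satisfies
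$$
  \|\Theta\|\,\|\Theta^{-1}\|\le\varkappa:=
  \left(\frac{|\gamma|+|\alpha|}{|\gamma|-|\alpha|}\right)^{N}
$$
for every~$d$. In long boxes no other choice does better.

\begin{Proposition}
Let $c\ge0$ and $\beta>0$, and let $E$ contain a non-zero invariant vector.
If $\Theta_d$ is any boundedly invertible metric for the box of length~$d$, then
$\liminf_{d\to\infty}\|\Theta_d\|\,\|\Theta_d^{-1}\|\ge\varkappa$.
\end{Proposition}

\begin{proof}
We have $\|e^{-itH}\|^2\le\|\Theta_d\|\,\|\Theta_d^{-1}\|$ for all real~$t$,
so it suffices to bound the bosonic group from below. Let
$\Sigma_\infty:=\{0<x_1<\dots<x_N\}$ and $0\ne\varphi\in C_0^\infty(\Sigma_\infty)$.
With the functions~(\ref{Bethe}), put
$$
  \Psi(t):=\int\varphi(k)\,e^{-it|k|^2}\,\psi_{ik}\,dk .
$$
This is a sum of free Schr\"odinger waves, whose Fourier supports are the images
of $\mathrm{supp}\,\varphi$ under signed permutations. For large~$|t|$, each wave
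concentrates where $x/2t$ lies in its Fourier support. Only one of them stays
in~$\Sigma_\infty$, and so
$$
  \lim_{t\to\pm\infty}\|\Psi(t)\|^2_{L^2(\Sigma_\infty)}
  =(2\pi)^N\int|\varphi(k)|^2\,|C(\pm ik)|^2\,dk .
$$
Now $|C(ik)/C(-ik)|^2=\prod_j|\gamma+ik_j|^2/|\gamma-ik_j|^2$. Take $\varphi$
supported close to the point $(|\gamma|,\dots,|\gamma|)$, and then take $t_0$ large.
The ratio of the larger to the smaller of the numbers $\|\Psi(\pm t_0)\|^2$ is then
as close to~$\varkappa$ as we wish.

Multiply $\Psi(t)$ by $\prod_j\zeta(x_j/d)$, where $\zeta$ is smooth, equals one
near~$0$ and vanishes near~$1$. The product belongs to $\Dom(H)$. On
$[-t_0,t_0]$ it solves the Schr\"odinger equation with an error which tends to zero
in~$\Hilbert$ as $d\to\infty$. Since $\|e^{-itH}\|^2\le\varkappa$ for all~$d$,
Duhamel's formula gives
$\liminf_{d\to\infty}\sup_t\|e^{-itH}\|^2\ge\varkappa$.
\end{proof}

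In particular, the exponential dependence on~$N$ in~(\ref{bounds}) cannot be
avoided by bounds which are uniform in~$d$.

\subsection{The threshold}

At $\beta=\beta_*$ we have proved only that the spectrum is real. The strict
inequality in Theorem~\ref{Thm.metric} cannot simply be dropped. Indeed, let
$N=1$, $\beta=0$ and $\alpha d/\pi\in\Int\setminus\{0\}$, which is the case excluded
in~\cite{KBZ}. The eigenfunction $\psi=e^{i\alpha x}$ of~$H$ is then orthogonal to the
corresponding eigenfunction~$\bar\psi$ of~$H^*$. Any solution of~(\ref{quasi}) maps
$\psi$ to a multiple of~$\bar\psi$, so $(\psi,\Theta\psi)=0$ and there is no metric.
We leave open the description of the exceptional lengths~$d$ at the threshold
for $N\ge2$.

\end{document}
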